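\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ai}{\mathsf{a}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Db}{\overline{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{Step #1:}}}

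\title{Sharp Vanishing Viscosity Rates for Optimal Control\\ with State Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of the vanishing viscosity limit for the state-constrained equation $\lambda u^\eps+\frac1p|\nabla u^\eps|^p-\eps\Delta u^\eps=f$. For all Lipschitz data in a bounded Lipschitz domain, the error is $O(\eps^{2/3})$ outside a boundary layer of width $\eps$ if $1<p\le2$, and $O(\eps^{p/(2p-1)})$ uniformly if $p>2$. Both exponents are optimal, even for smooth data in a ball. The best previous rate was $O(\eps^{1/2})$, for nonnegative data vanishing on the boundary. For $1<p\le 2$, $C^1$ data and a $C^2$ domain in dimension at least two, we also compute the limit of the error divided by $\eps^{2/3}$ at every point. It is an explicit functional of the force that the boundary exerts on the deterministic optimal trajectories, and its constant is given by the first zero of the Airy function. These trajectories need not be unique or nondegenerate. The proofs rest on a singular feedback which confines the diffusion to a thin moving tube.
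\end{abstract}

\section{Introduction}

Consider a particle driven by a small Brownian noise, which a controller must keep forever inside a bounded domain $D\subset\R^d$. By the work of Lasry and Lions \cite{LL}, the minimal expected discounted cost is the largest solution of:
\begin{equation}\label{viscous}
\lambda u^\eps+\frac1p|\nabla u^\eps|^p-\eps\Delta u^\eps=f\qquad\text{in } D .
\end{equation}
This solution blows up on $\partial D$ when $1<p\le2$, and is bounded when $p>2$. As $\eps\to0$, it converges locally uniformly to the value function $u$ of the deterministic problem, see \cite{LL,CDL}. The limit is the constrained viscosity solution, in the sense of Soner \cite{Soner}, of:
\begin{equation}\label{inviscid}
\lambda u+\frac1p|\nabla u|^p=f\qquad\text{in } D .
\end{equation}

This paper finds the speed of this convergence. Without a boundary, the classical rate is $\eps^{1/2}$, see Crandall and Lions \cite{CL}. Chaintron and Daudin \cite{CD} and Cirant and Goffi \cite{CG} recently improved it to $\eps|\log\eps|$ for uniformly convex Hamiltonians under semiconcavity assumptions. With state constraints, Han and Tu \cite{HT} obtained the interior rate $\eps^{1/2}$ for $1<p\le2$, and Dutta, Nguyen and Tu \cite{DNT} obtained the same exponent for $p>2$. Both works assume that $f$ is nonnegative and vanishes on $\partial D$, and both improve the upper bound under further conditions on $f$. Their assumption forces every optimal trajectory to stop when it reaches the boundary. In general, trajectories slide along the boundary and may leave it again. The rate for general $f$ was left open in \cite{HT}, and to our knowledge the optimal exponent has not been identified.

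Our starting point is an idea of Lise and Touzi \cite{LT}. They replace the distance to $\partial D$ by an It\^o process $\delta$, and show that the barriers of \cite{LL} still work: the singular drift associated with a barrier in $\delta$ keeps $\delta$ positive. The constraint therefore need not be a fixed domain. We use this freedom to impose a constraint which is not part of the problem. Given a deterministic path $\Gamma$ and a radius $\ell$, set:
\begin{equation}\label{tube}
\delta_t:=1-\frac{|X_t-\Gamma_t|^2}{\ell^2},\qquad dX_t=\Big(\dot\Gamma_t-\frac{2k\eps}{\ell^2}\,\frac{X_t-\Gamma_t}{\delta_t}\Big)dt+\sqrt{2\eps}\,dB_t .
\end{equation}
The singular term comes from the logarithmic barrier $-k\log\delta_t$. For large $k$, it holds $X$ in a tube around $\Gamma$. It has size $\eps/\ell$ and mean zero in the stationary regime, so for $p\le2$ it costs $(\eps/\ell)^2$. Moving an optimal trajectory inwards, to make room for the tube, costs $\ell$. The two terms balance at $\ell=\eps^{2/3}$. Since the stationary law of $X-\Gamma$ is explicit, the verification reduces to an integration by parts. The same computation with the drift reversed turns $u$ into an approximate subsolution of \eqref{viscous}, and gives the lower bound.

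Our first result is the resulting two-sided estimate, for all $p>1$ and all Lipschitz $f$ and $D$. The exponent is $2/3$ for $p\le2$ and $p/(2p-1)$ for $p>2$, and we show that neither can be improved. In particular, the rate $\eps|\log\eps|$ does not survive a state constraint, however smooth the data.

Our second result identifies the leading term when $p\le2$. With $q=p/(p-1)$, we prove that:
\begin{equation*}
\lim_{\eps\to0}\frac{u^\eps(x)-u(x)}{\eps^{2/3}}=2^{1/3}\,\ai\,\min_{\gamma}\int_0^\infty e^{-\lambda t}\,|\dot\gamma_t|^{\frac{q-2}{3}}\,\kappa_t^{2/3}\,dt .
\end{equation*}
Here $\gamma$ ranges over the optimal trajectories from $x$, $\kappa$ is the Lagrange multiplier of the constraint, and $-\ai$ is the first zero of the Airy function. The upper bound comes from optimizing the cross-section of the tube. For the lower bound, we collapse a thin layer onto the boundary and add a corrector. We do not obtain such an expansion for $p>2$.

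The Airy function and the power $2/3$ are familiar in linear problems. They appear in the short time behavior of heat kernels behind a convex obstacle, see Ikeda and Kusuoka \cite{IK}, and for Brownian motion conditioned to stay above a concave curve, see Ferrari and Spohn \cite{FS}. These results correspond to a quadratic cost and to particular geometries. For $p<2$ the logarithmic transformation is not available, and we assume nothing about the optimal trajectories or their contact sets. Several of our tools also have a history. The drift in \eqref{tube} is Nelson's osmotic velocity \cite{Nelson}. Thickening paths at the price of a Fisher information is used for the Schr\"odinger problem by Baradat and Monsaingeon \cite{BM}. Averaging shifted subsolutions of a convex equation is in the spirit of Krylov \cite{Krylov}, and the corrector is a perturbed test function in the sense of Evans \cite{Evans}.

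Section \ref{sec:frame} describes the setting, and Section \ref{sec:main} contains the statements. We prove the rate in Section \ref{sec:rate} and the expansion in Section \ref{sec:exp}. Section \ref{sec:ball} gives the examples showing that the exponents are optimal.

\section{General framework}\label{sec:frame}

\subsection{Notations}

We fix $\lambda>0$ and $p>1$, and set $q:=p/(p-1)$, $H(z):=|z|^p/p$ and $L(a):=|a|^q/q$. Thus $H(z)\ge-a\cdot z-L(a)$, with equality for $a=-\nabla H(z)$. We write $\sd(x):={\rm dist}(x,\partial D)$. The letters $C$ and $c$ denote positive constants, independent of $\eps$, which may change from line to line. We shall use the following objects.

\begin{itemize}
\item The exponent $\beta:=\min\{q,2\}$ and the length $\ell:=\eps^{\beta/(\beta+1)}$, so that $(\eps/\ell)^\beta=\ell$. Explicitly:
\begin{equation*}
\ell=\eps^{2/3}\ \text{ if } p\le2,\qquad \ell=\eps^{p/(2p-1)}\ \text{ if } p>2 .
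\end{equation*}

\item The profile $\Phi_p(s)$, equal to $s^{2-q}$ if $p<2$, to $\log(1+1/s)$ if $p=2$, and to $0$ if $p>2$.

\item The largest zero $-\ai$ of the Airy function, $\ai\approx2.338$, and $\psi_0:={\rm Ai}(\cdot-\ai)$. We have $\psi_0(0)=0$, $\psi_0>0$ on $(0,\infty)$, and $-\psi_0''+s\psi_0=\ai\psi_0$. At $+\infty$, $\psi_0$ decays faster than exponentially and $\psi_0'/\psi_0=O(\sqrt s)$. For $m,\kappa\ge0$, we set $\en(m,\kappa):=\ai\,(2m)^{1/3}\kappa^{2/3}$.

\item A \emph{kernel} is a probability density $G\in C^1_c(\R^d)$ for which $S:=\one_{\{G>0\}}\nabla G/G$ satisfies $\int(|S|^2+|S|^q)G<\infty$. We write $\av{\varphi}:=\int\varphi(h)G(h)\,dh$, and note that $\av S=0$. The \emph{standard kernel} is proportional to $\big((1-|h|^2)^+\big)^{q+2}$.
\end{itemize}

Two elementary properties of $L$ will be used repeatedly. By Taylor's formula if $q\ge2$, and by the H\"older continuity of $\nabla L$ if $q<2$, we have for $a\in\R^d$ and $b=b(h)$ with $\av b=0$:
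\begin{equation}\label{jensen}
\av{L(a+b)}\le L(a)+C(1+|a|^q)\av{|b|^\beta}+C\av{|b|^q}.
\end{equation}
Moreover, for matrices $A,A'$ of norm at most $2$,
\begin{equation}\label{matrix}
|L(Aa)-L(A'a)|\le C\,|A-A'|\,|a|^q .
\end{equation}

\subsection{The two control problems}

\begin{assumption}\label{A1}
$D$ is a bounded connected open set with Lipschitz boundary, and $f$ is Lipschitz on $\Db$.
\end{assumption}

\begin{assumption}\label{A2}
$1<p\le2$, $d\ge2$, $D$ is a bounded connected open set with $C^2$ boundary, and $f\in C^1(\Db)$.
\end{assumption}

We extend $f$ to a compactly supported function on $\R^d$ with the same regularity. The deterministic value function is:
\begin{equation*}
u(x):=\inf_{\gamma_0=x}J(\gamma),\qquad J(\gamma):=\int_0^\infty e^{-\lambda t}\big(L(\dot\gamma_t)+f(\gamma_t)\big)dt ,
\end{equation*}
where $\gamma$ ranges over the locally absolutely continuous paths in $\Db$. The set $\cO(x)$ of minimizers is nonempty by the direct method, and we put $\cO:=\bigcup_{x\in\Db}\cO(x)$. Constant paths give $\lambda u\le f$. Every path in $\Db$ satisfies the dynamic programming inequality:
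\begin{equation}\label{dpp}
u(\gamma_0)\le\int_0^te^{-\lambda s}\big(L(\dot\gamma_s)+f(\gamma_s)\big)ds+e^{-\lambda t}u(\gamma_t),
\end{equation}
with equality when $\gamma\in\cO$. Any two points $x,y\in\Db$ are joined in $\Db$ by a path of length at most $C|x-y|$, so \eqref{dpp} shows that $u$ is Lipschitz.

\begin{definition}
A \emph{constrained solution} of \eqref{viscous} is a classical solution $u^\eps\in C^2(D)$ such that $u^\eps\ge w$ for every $w$ which is $C^2$ near $\Db$ and satisfies $\lambda w+H(\nabla w)-\eps\Delta w\le f$ in $D$.
\end{definition}

We need two results of Lasry and Lions. The first is the local gradient bound of \cite[Appendix]{LL}. The second is contained in \cite[Theorems II.1 and VII.1]{LL}; see also the verification theorem of \cite{LT}.

\begin{theorem}[\cite{LL}]\label{thm:LL}
{\rm(i)} Let $\mu\ge0$, and let $w$ be a classical solution of $\mu w+H(\nabla w)-\Delta w=\varphi$ in the unit ball. If $\|\varphi\|_{W^{1,\infty}}\le K$ and $\mu w\ge-K$, then $|\nabla w(0)|\le C(d,p,K)$.

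\noindent{\rm(ii)} Under Assumption \ref{A2}, equation \eqref{viscous} has a unique solution $u^\eps$ which tends to $+\infty$ on $\partial D$. For each $x\in D$, there are a Brownian motion $B$ and a $D$-valued process $X$ such that:
\begin{equation}\label{optimal}
X_t=x+\int_0^t\alpha_s\,ds+\sqrt{2\eps}\,B_t,\qquad u^\eps(x)=\E\int_0^\infty e^{-\lambda t}\big(L(\alpha_t)+f(X_t)\big)dt ,
\end{equation}
where $\alpha_t:=-\nabla H(\nabla u^\eps(X_t))$.
\end{theorem}

\begin{rmk}
By the maximum principle, any solution which blows up on $\partial D$ is a constrained solution. So is the maximal solution of \cite{LL} for $p>2$. In a Lipschitz domain, one obtains a constrained solution as the decreasing limit of those of smooth subdomains exhausting $D$. Its uniqueness plays no role below.
\end{rmk}

A constrained solution satisfies $\lambda u^\eps\ge\min_{\Db}f$. Let $\eps\le1$, $x\in D$ and $r:=\min\{\sd(x),\eps\}$. Applying Theorem \ref{thm:LL}(i) to $y\mapsto\eps^{1-q}r^{q-2}u^\eps(x+ry)$, we get:
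\begin{equation}\label{gradient}
|\nabla u^\eps(x)|\le C\Big(1+\big(\eps/\sd(x)\big)^{q-1}\Big).
\end{equation}

\section{Main results}\label{sec:main}

\subsection{Rate of convergence for Lipschitz data}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Let Assumption \ref{A1} hold. There exist $C,\eps_0>0$, depending only on $D,f,\lambda,p$, such that for $\eps\le\eps_0$ every constrained solution satisfies:
\begin{equation*}
-C\ell\;\le\;u^\eps(x)-u(x)\;\le\;C\ell+C\eps\,\Phi_p\big(\sd(x)/\eps\big),\qquad x\in D .
\end{equation*}
In particular, $|u^\eps-u|\le C\eps^{2/3}$ on $\{\sd\ge\eps\}$ if $p\le2$, and $|u^\eps-u|\le C\eps^{p/(2p-1)}$ on $D$ if $p>2$.
\end{theorem}

We prove this in Section \ref{sec:rate}. Both exponents are larger than $1/2$. The last term of the upper bound has the order of the boundary blow-up found in \cite{LL}.

\subsection{The leading term}

Let Assumption \ref{A2} hold. Choose $\eta_1>0$ so small that the signed distance to $\partial D$, counted positively in $D$, is $C^2$ where its modulus is below $3\eta_1$. Compose it with a smooth function, with slope in $[0,1]$, which is the identity on $[-\eta_1,\eta_1]$ and is constant on each side of $[-2\eta_1,2\eta_1]$. We call the result $\bd$, and set $n:=\nabla\bd$. On $\partial D$, $n$ is the inner unit normal. Define:
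\begin{equation*}
F(x,a):=\nabla f(x)\cdot n(x)+|a|^{q-2}\,D^2\bd(x)\,a\cdot a .
\end{equation*}
We show in Lemma \ref{lem:traj} that each $\gamma\in\cO$ is $C^1$, and that the multiplier of the constraint is:
\begin{equation}\label{kappa}
\kappa_t:=F(\gamma_t,\dot\gamma_t)\,\one_{\{\gamma_t\in\partial D\}}\ \ge0\qquad\text{for a.e. } t .
\end{equation}
It does not depend on the truncation. With the convention $|a|^0=1$, we set:
\begin{equation*}
\cA(\gamma):=\int_0^\infty e^{-\lambda t}\,\en\big(|\dot\gamma_t|^{q-2},\kappa_t\big)\,dt,\qquad v(x):=\min_{\gamma\in\cO(x)}\cA(\gamma),\quad x\in\Db .
\end{equation*}
The same lemma shows that the minimum is attained.

\begin{theorem}[First-order expansion]\label{thm:exp}
Let Assumption \ref{A2} hold, and let $u^\eps$ be the solution of Theorem \ref{thm:LL}{\rm(ii)}. Then, for every $x\in D$,
\begin{equation*}
u^\eps(x)=u(x)+\eps^{2/3}\,v(x)+o(\eps^{2/3})\qquad\text{as } \eps\to0 .
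\end{equation*}
\end{theorem}

The proof occupies Section \ref{sec:exp}.

\begin{rmk}
The number $\eps^{2/3}\en(m,\kappa)$ is the lowest Dirichlet eigenvalue of $-2m\eps^2\partial_s^2+\kappa s$ on $(0,\infty)$. In our problem $s$ is the distance to the boundary, and $m=|\dot\gamma|^{q-2}$ is the second derivative of $L$ in the normal direction. The two terms of $F$ show that the force $\kappa$ comes from the running cost and from the curvature of $\partial D$.
\end{rmk}

\begin{example}
Suppose, as in \cite{HT}, that $f\ge0$ and $f=0$ on $\partial D$. Then an optimal trajectory stays at rest after its first hitting time $T_\gamma$ of $\partial D$. Hence $v\equiv0$ if $p<2$, while for $p=2$,
\begin{equation*}
v(x)=\frac{2^{1/3}\ai}{\lambda}\,\min_{\gamma\in\cO(x)}e^{-\lambda T_\gamma}\,|\nabla f(\gamma_{T_\gamma})|^{2/3},
\end{equation*}
where the last expression is read as $0$ if $T_\gamma=\infty$. For $p<2$, the term of order $\eps^{2/3}$ is thus created only by sliding, which this class of data excludes.
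\end{example}

\subsection{Optimality of the exponents}

\begin{proposition}\label{prop:sharp}
Let $D$ be the unit ball.

\noindent{\rm(i)} If $1<p\le2$ and $d\ge2$, there exists $f\in C^\infty(\Db)$ such that $v>0$ on a nonempty open subset of $D$.

\noindent{\rm(ii)} If $p>2$ and $f(x)=1-|x|^2$, then $\sup_D(u^\eps-u)\ge\frac1{8\lambda}\,\eps^{p/(2p-1)}$ for small $\eps$.
\end{proposition}

\section{Estimates and rate of convergence}\label{sec:rate}

\subsection{Two averaging inequalities}

The first lemma is the verification inequality for the tube control \eqref{tube}, written on its marginal laws. We allow the cross-section of the tube to change with time.

\begin{lemma}\label{lem:upper}
Let $u^\eps\in C^2(D)$ solve \eqref{viscous}, and let $G$ be a kernel. Let $\Gamma$ be a locally absolutely continuous path, and $M$ a Lipschitz path of invertible matrices. Assume that the sets $\Gamma_t+M_t\,{\rm supp}\,G$ lie in a fixed compact subset of $D$. Then:
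\begin{equation*}
\av{u^\eps(\Gamma_0+M_0h)}\le\int_0^\infty e^{-\lambda t}\av{L(a_t)+f(\Gamma_t+M_th)}\,dt,\qquad a_t:=\dot\Gamma_t+\dot M_th+\eps M_t^{-\top}S .
\end{equation*}
\end{lemma}

\begin{proof}
The function $\phi(t):=\av{u^\eps(\Gamma_t+M_th)}$ is bounded and locally absolutely continuous. Below, $u^\eps$, its derivatives and $f$ are evaluated at $\Gamma_t+M_th$. An integration by parts in $h$ gives $\av{\Delta u^\eps}=-\av{\nabla u^\eps\cdot M_t^{-\top}S}$. Hence:
\begin{equation*}
\phi'=\av{\nabla u^\eps\cdot(\dot\Gamma+\dot Mh)}=\av{a\cdot\nabla u^\eps+\eps\Delta u^\eps}.
\end{equation*}
By \eqref{viscous}, $\lambda u^\eps-a\cdot\nabla u^\eps-\eps\Delta u^\eps\le L(a)+f$ pointwise. Thus $\lambda\phi-\phi'\le\av{L(a)+f}$, and we integrate against $e^{-\lambda t}$.
\end{proof}

The second lemma exchanges the roles of the two problems. The parameter $\theta$ is a change of speed, needed only in Section \ref{sec:exp}.

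\begin{lemma}\label{lem:lower}
Let $G$ be the standard kernel, $\mathcal U$ an open set, and $R:\mathcal U\to\Db$ a $C^1$ map. Let $r_t>0$ be piecewise $C^1$, with $x+r_th\in\mathcal U$ for all $x\in\Db$ and $|h|\le1$. Then $w(t,x):=\av{u(R(x+r_th))}$ is $C^2$ in $x$ near $\Db$. For all $x\in\Db$, $\alpha\in\R^d$ and $\theta>0$, and all $t$ at which $r$ is differentiable,
\begin{equation}\label{lowerineq}
(\partial_t+\alpha\cdot\nabla+\eps\Delta)w\ge-\av{\theta^{q-1}L\big(DR(y)a\big)+\theta^{-1}(f-\lambda u)(R(y))},
\end{equation}
where $y:=x+r_th$ and $a:=\alpha+\dot r_th-\frac{\eps}{r_t}S$.
\end{lemma}

\begin{proof}
The function $U:=u\circ R$ is locally Lipschitz and $G$ is $C^1$. So $w$ is $C^2$ in $x$, with:
\begin{equation*}
\partial_tw=\av{\nabla U(y)\cdot\dot r_th},\qquad\nabla w=\av{\nabla U(y)},\qquad\Delta w=-r_t^{-1}\av{\nabla U(y)\cdot S}.
\end{equation*}
The left-hand side of \eqref{lowerineq} is therefore $\av{\nabla U(y)\cdot a}$. If $U$ is differentiable at $y$, we apply \eqref{dpp} to the path $s\mapsto R(y+s\theta a)$ and let the time tend to $0$. This gives:
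\begin{equation*}
\lambda U(y)-\theta\,\nabla U(y)\cdot a\le\theta^qL\big(DR(y)a\big)+f(R(y)).
\end{equation*}
It remains to divide by $\theta$ and average.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

In this proof $G$ is the standard kernel.

\step1 We first construct $V\in C_c^\infty(\R^d;\R^d)$ and $r_0>0$ such that:
\begin{equation}\label{inward}
x+r\big(V(x)+2h\big)\in D\qquad\text{for } x\in\Db,\ |h|\le1,\ 0<r\le r_0 .
\end{equation}
Since $D$ is Lipschitz, there are finitely many open sets $\mathcal U_j$ covering $\Db$, vectors $v_j$ and $\eta>0$ such that $x+r(v_j+\eta h)\in D$ for $x\in\Db\cap\mathcal U_j$, $|h|\le1$ and small $r>0$. Let $(\zeta_j)$ be a subordinate partition of unity, and $V:=\frac2\eta\sum_j\zeta_jv_j$. Performing the displacements $\frac{2r}\eta\zeta_j(x)(v_j+\eta h)$ one after the other, we obtain \eqref{inward}.

\step2 We prove the upper bound. Let $x\in D$ and $\gamma\in\cO(x)$. Since $J(\gamma)\le\max f/\lambda$, we have $\int_0^\infty e^{-\lambda t}|\dot\gamma|^qdt\le C$. By \eqref{inward}, Lemma \ref{lem:upper} applies with $\Gamma:=\gamma+\ell V(\gamma)$ and $M:=\ell\,{\rm Id}$. Here $a=\dot\Gamma+\frac\eps\ell S$ and $(\eps/\ell)^q\le(\eps/\ell)^\beta=\ell$. So \eqref{jensen} and \eqref{matrix} give:
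\begin{equation*}
\av{L(a)+f(\Gamma+\ell h)}\le L(\dot\gamma)+f(\gamma)+C\ell\,(1+|\dot\gamma|^q).
\end{equation*}
Consequently:
\begin{equation}\label{averaged}
\av{u^\eps\big(x+\ell(V(x)+h)\big)}\le u(x)+C\ell .
\end{equation}
For $|h|\le1$ and $s\in[0,\ell]$, let $z_s:=x+s(V(x)+h)$. We have $\sd(z_s)\ge s$ by \eqref{inward}, and $\sd(z_s)\ge\sd(x)-Cs$. Hence $\sd(z_s)\ge c(\sd(x)+s)$, and \eqref{gradient} yields:
\begin{equation*}
u^\eps(x)-u^\eps(z_\ell)\le C\ell+C\eps^{q-1}\int_0^\ell\frac{ds}{(\sd(x)+s)^{q-1}} .
\end{equation*}
The part of the integral where $s\ge\eps$ contributes at most $C\ell$. The part where $s\le\eps$ contributes at most $C\eps\,\Phi_p(\sd(x)/\eps)$ if $p\le2$, and at most $C\eps$ if $p>2$. We conclude by averaging in $h$ and using \eqref{averaged}.

\step3 We prove the lower bound. For small $\eps$, \eqref{inward} shows that $R(y):=y+\ell V(y)$ maps $\mathcal U:=\{{\rm dist}(\cdot,D)<3\ell/2\}$ into $D$. Let $w$ be given by Lemma \ref{lem:lower} with $r\equiv\ell$. Then $|w-u|\le C\ell$ and $|\nabla w|\le C$ on $\Db$. By \eqref{lowerineq} with $\theta=1$, followed by \eqref{matrix} and \eqref{jensen},
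\begin{equation*}
\lambda w-\alpha\cdot\nabla w-\eps\Delta w\le\av{L\big(DR(y)(\alpha-\tfrac\eps\ell S)\big)+f(R(y))}\le L(\alpha)+f(x)+C\ell\,(1+|\alpha|^q).
\end{equation*}
We choose $\alpha=-\nabla H(\nabla w(x))$, which is bounded, and get $\lambda w+H(\nabla w)-\eps\Delta w\le f+C\ell$. Since $u^\eps$ is a constrained solution, $u^\eps\ge w-C\ell/\lambda\ge u-C\ell$. \qed

\section{The first-order expansion}\label{sec:exp}

Assumption \ref{A2} holds throughout this section. Thus $q\ge2$, $L$ is $C^2$, $\ell=\eps^{2/3}$ and $\eps/\ell=\sqrt\ell$. We introduce the continuous functions on $\Db$:
\begin{equation*}
\sigma:=\big(p(f-\lambda u)\big)^{1/q},\qquad m:=\sigma^{q-2}.
\end{equation*}

\subsection{Optimal trajectories}

For uniformly convex Lagrangians, the regularity of constrained minimizers and the expression of the multiplier are known, see Cannarsa, Capuani and Cardaliaguet \cite{CCC}. As $L$ degenerates at $0$ when $q>2$, we give a proof.

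\begin{lemma}\label{lem:traj}
{\rm(i)} Each $\gamma\in\cO$ is $C^1$, and $|\dot\gamma|=\sigma(\gamma)$. Let $I:=\{t>0:\gamma_t\in\partial D\}$ and $P:=\nabla L(\dot\gamma)$. Then $\dot\gamma\cdot n(\gamma)=0$ on $I$, the function $\kappa$ in \eqref{kappa} is nonnegative a.e., and $P$ is Lipschitz with:
\begin{equation}\label{EL}
\dot P=\lambda P+\nabla f(\gamma)-\kappa\,n(\gamma).
\end{equation}
{\rm(ii)} The set $\cO$ is compact in $C^1_{\rm loc}([0,\infty))$, and $\cA$ is continuous on it. Hence the minimum defining $v$ is attained, and $v$ is lower semicontinuous on $\Db$.

\noindent{\rm(iii)} For each $t_0>0$, there is a continuous field $A$ on $\Db$ such that $\dot\gamma_t=A(\gamma_t)$ for all $\gamma\in\cO$ and $t\ge t_0$.
\end{lemma}

\begin{proof}
(i) Let $t$ be a Lebesgue point of $L(\dot\gamma)$ at which $u\circ\gamma$ has a derivative $\dot u$. Applying \eqref{dpp} to $s\mapsto\gamma_{t+\theta s}$, we find:
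\begin{equation*}
\lambda u(\gamma_t)-\theta\dot u\le\theta^qL(\dot\gamma_t)+f(\gamma_t)\qquad\text{for all } \theta>0,
\end{equation*}
with equality at $\theta=1$. Differentiating in $\theta$ gives $-\dot u=qL(\dot\gamma_t)$, and then $(f-\lambda u)(\gamma_t)=|\dot\gamma_t|^q/p$. In particular $\gamma$ is Lipschitz.

For $\xi$ Lipschitz with compact support in $(0,\infty)$, set:
\begin{equation*}
\Lambda(\xi):=\int_0^\infty e^{-\lambda t}\big(P\cdot\dot\xi+\nabla f(\gamma)\cdot\xi\big)dt .
\end{equation*}
Suppose that $\xi\cdot n(\gamma)\ge0$ on $I$. Let $\varphi\ge0$ be a test function equal to $1$ on the support of $\xi$, and let $\eta>0$. The path $\gamma+s(\xi+\eta\varphi\,n(\gamma))$ stays in $\Db$ for small $s>0$. Letting $s\to0$ and then $\eta\to0$, we get $\Lambda(\xi)\ge0$.

It follows that $\varphi\mapsto\Lambda(\varphi\,n(\gamma))$ is a nonnegative Radon measure $\mu$ carried by $I$. Since $\xi-(\xi\cdot n)n$ is orthogonal to $n$ on $I$, we also have $\Lambda(\xi)=\int\xi\cdot n(\gamma)\,d\mu$. Thus $P$ has locally bounded variation. With $\pi:=P\cdot n(\gamma)$,
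\begin{equation}\label{BV}
d(e^{-\lambda t}P)=e^{-\lambda t}\nabla f(\gamma)\,dt-n(\gamma)\,d\mu,\qquad d(e^{-\lambda t}\pi)=e^{-\lambda t}F(\gamma,\dot\gamma)\,dt-d\mu .
\end{equation}
At $t\in I$, the function $\bd(\gamma)$ has a minimum. As $P$ is a nonnegative multiple of $\dot\gamma$, this gives $\pi(t-)\le0\le\pi(t+)$. But $\pi(t+)\le\pi(t-)$ by \eqref{BV}. So $\pi$ vanishes on $I$, $\mu$ has no atom, and $P$ is continuous.

The continuous function $e^{-\lambda t}\pi$ vanishes on $I$ and has a bounded derivative outside $I$. It is therefore Lipschitz, with derivative zero a.e. on $I$. By \eqref{BV}, $d\mu=e^{-\lambda t}F(\gamma,\dot\gamma)\one_I\,dt$. This proves that $\kappa\ge0$ and that \eqref{EL} holds. Finally, $\dot\gamma=\nabla H(P)$ is continuous.

(ii) By (i), $P$ and $\dot P$ are bounded uniformly on $\cO$. So $\cO$ is relatively compact in $C^1_{\rm loc}$, and it is closed because $u$ is continuous. Let $\gamma^j\to\gamma$ in $\cO$. By \eqref{EL},
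\begin{equation*}
\kappa^j=\big(\lambda P^j+\nabla f(\gamma^j)-\dot P^j\big)\cdot n(\gamma^j),
\end{equation*}
so $\kappa^j\to\kappa$ weakly-$*$ in $L^\infty$. The functions $F^j:=F(\gamma^j,\dot\gamma^j)$ and $m(\gamma^j)$ are bounded and converge locally uniformly. Since $\kappa^j\in\{0,F^j\}$, we have for every $\eta>0$:
\begin{equation*}
0\le(\kappa^j)^{2/3}-\kappa^j\max\{F^j,\eta\}^{-1/3}\le\eta^{2/3},
\end{equation*}
and likewise for $\kappa$. Letting $j\to\infty$ and then $\eta\to0$, we obtain $\cA(\gamma^j)\to\cA(\gamma)$. The statements on $v$ follow by compactness.

(iii) The set $\mathcal K:=\{(\gamma_{t_0},\dot\gamma_{t_0}):\gamma\in\cO\}$ is compact. If two optimal trajectories meet at time $t_0$, their concatenation is optimal, hence $C^1$. So $\mathcal K$ is the graph of a continuous function on a compact set, which we extend to $\Db$. Time shifts of optimal trajectories are optimal, so $(\gamma_t,\dot\gamma_t)\in\mathcal K$ for all $t\ge t_0$.
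\end{proof}

Integrating \eqref{EL} by parts, we get for every bounded Lipschitz $\xi:[0,\infty)\to\R^d$:
\begin{equation}\label{FV}
\int_0^\infty e^{-\lambda t}\big(P\cdot\dot\xi+\nabla f(\gamma)\cdot\xi\big)dt=-P_0\cdot\xi_0+\int_0^\infty e^{-\lambda t}\kappa\;n(\gamma)\cdot\xi\,dt .
\end{equation}
From now on we fix $x_0\in D$, and we take $2\eta_1<\sd(x_0)$ in the definition of $\bd$. Then $n$ vanishes near $x_0$, and \eqref{FV} with $\xi=n(\gamma)$ gives:
\begin{equation}\label{free}
\int_0^\infty e^{-\lambda t}F(\gamma_t,\dot\gamma_t)\,\one_{\{\gamma_t\in D\}}\,dt=0\qquad\text{for all } \gamma\in\cO(x_0).
\end{equation}

\subsection{The upper bound}

\begin{proposition}\label{prop:up}
For every $\gamma\in\cO(x_0)$, we have $\limsup_{\eps\to0}\ell^{-1}\big(u^\eps(x_0)-u(x_0)\big)\le\cA(\gamma)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:upper} to a tube which rests on $\gamma$, with an Airy profile in the normal direction.

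\step1 We construct the tube. On the closed set $I':=\{t:\bd(\gamma_t)\le\eta_1\}$, the unit vector $N_t:=n(\gamma_t)$ is Lipschitz. Since $d\ge2$, we can extend it to a Lipschitz path in the unit sphere, by geodesic interpolation in the bounded gaps of $I'$ and by constants elsewhere. Solving $\dot Q=(\dot NN^\top-N\dot N^\top)Q$ gives a Lipschitz path of orthogonal matrices with $Q_te_1=N_t$.

Let $\psi$ be a multiple of $\zeta^q\psi_0$, where $\zeta\in C_c^\infty((0,\infty);[0,1])$, normalized by $\int\psi^2=1$. Set:
\begin{equation*}
E_1:=\int_0^\infty(\psi')^2ds,\qquad E_2:=\int_0^\infty s\,\psi^2ds .
\end{equation*}
Because $\psi_0(s)=O(s)$ at $0$, we can choose $\zeta$ so that $E_1+E_2$ is as close to $\ai$ as we wish. For $h=(h_1,h')$, let $G(h):=\psi(h_1)^2G'(h')$, where $G'$ is the standard kernel of $\R^{d-1}$. This is a kernel, with $\av h=E_2e_1$ and $\av{S_1^2}=4E_1$.

Let $\rho,\bar\rho$ be Lipschitz functions on $[0,\infty)$ with values in a compact subset of $(0,\infty)$. We take:
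\begin{equation*}
\Gamma:=\gamma,\qquad M_t:=\ell\,Q_t\,{\rm diag}(\rho_t,\bar\rho_t,\dots,\bar\rho_t).
\end{equation*}
For $t\in I'$ and $h\in{\rm supp}\,G$, we have $\bd(\gamma_t+M_th)=\bd(\gamma_t)+\ell\rho_th_1+O(\ell^2)\ge c\ell$ when $\eps$ is small. For $t\notin I'$ the tube is far from $\partial D$. So Lemma \ref{lem:upper} applies.

\step2 We expand the cost. We have $a=\dot\gamma+\dot Mh+\sqrt\ell\,b$, where $b:=Q(S_1/\rho,S'/\bar\rho)$ is centered and $\dot M=O(\ell)$. Put $\xi:=M\av h=\ell E_2\rho N$. By Taylor's formula and dominated convergence, uniformly in $t$,
\begin{equation*}
\av{L(a)+f(\gamma+Mh)}=L(\dot\gamma)+f(\gamma)+P\cdot\dot\xi+\nabla f(\gamma)\cdot\xi+\frac\ell2\av{D^2L(\dot\gamma)\,b\cdot b}+o(\ell).
\end{equation*}
Let $\tilde m:=D^2L(\dot\gamma)N\cdot N$, which is bounded. Under $G$, the variables $S_1$ and $S'$ are independent and centered, so:
\begin{equation*}
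\frac12\av{D^2L(\dot\gamma)\,b\cdot b}\le2\tilde mE_1\rho^{-2}+C\bar\rho^{\,-2}.
\end{equation*}
By \eqref{gradient}, $u^\eps(x_0)\le\av{u^\eps(x_0+M_0h)}+C\ell(\rho_0+\bar\rho_0)$. Combining these facts with \eqref{FV}, we obtain:
\begin{equation}\label{uppercost}
\limsup_{\eps\to0}\frac{u^\eps(x_0)-u(x_0)}{\ell}\le C(\rho_0+\bar\rho_0)+\int_0^\infty e^{-\lambda t}\Big(\frac{2\tilde mE_1}{\rho^2}+\kappa E_2\rho+\frac{C}{\bar\rho^{\,2}}\Big)dt ,
\end{equation}
where $C$ does not depend on $\rho$ and $\bar\rho$.

\step3 We optimize. Changing $\rho$ and $\bar\rho$ on a short initial interval, we can give them any positive initial values with an arbitrarily small effect on the integral. So the first term in \eqref{uppercost} may be dropped. We then let $\bar\rho\to\infty$. By approximation, $\rho$ may be any measurable function with values in a compact subset of $(0,\infty)$. For $\eta>0$, the choice $\rho^3=(2\tilde m+\eta)/(\kappa+\eta)$ bounds the right-hand side by:
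\begin{equation*}
(E_1+E_2)\int_0^\infty e^{-\lambda t}(2\tilde m+\eta)^{1/3}(\kappa+\eta)^{2/3}dt .
\end{equation*}
On $I$ we have $\dot\gamma\cdot N=0$, so $\tilde m=|\dot\gamma|^{q-2}$ wherever $\kappa\neq0$. We conclude by letting $\eta\to0$ and $E_1+E_2\to\ai$.
\end{proof}

\subsection{A corrector for the boundary layer}

The next lemma gives a bounded version of the logarithmic barrier $-2m\log\psi_0$.

\begin{lemma}\label{lem:corr}
Let $\hat m,\hat\kappa\ge0$ be continuous on $\Db$, and let $\eta>0$. For all large $k$, there is a smooth function $\chi$ on $\R^d\times[0,\infty)$, vanishing for $s\ge k$, such that for all $x\in\Db$, $s\ge0$ and $b\in\R$:
\begin{equation}\label{corr}
\tfrac12\hat m(x)\,b^2+b\,\chi_s(x,s)+\chi_{ss}(x,s)+\hat\kappa(x)\min\{s,k\}\ge\en\big(\hat m(x),\hat\kappa(x)\big)-\eta .
\end{equation}
In particular, $\chi_s(x,\cdot)=0$ when $\hat m(x)=0$.
\end{lemma}

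\begin{proof}
Extend $\hat m$ and $\hat\kappa$ continuously to $\R^d$, and let $\theta>0$. Choose smooth $m_1,\kappa_1$ with $\hat m-\theta\le m_1\le\hat m$ and $\hat\kappa-\theta\le\kappa_1\le\hat\kappa$. Choose $\vartheta\in C_c^\infty(\R^d;[0,1])$ supported in $\{\min\{\hat m,\hat\kappa\}>2\theta\}$, and equal to $1$ on $\Db\cap\{\min\{\hat m,\hat\kappa\}\ge3\theta\}$. On the support of $\vartheta$ we have $m_1,\kappa_1\ge\theta$, and we write $\en_1:=\en(m_1,\kappa_1)$. Since $\en$ is continuous and vanishes on the axes, we can fix $\theta$ so small that:
\begin{equation*}
\vartheta\,(\en_1-\kappa_1\theta)\ge\en(\hat m,\hat\kappa)-\eta/2\qquad\text{on } \Db .
\end{equation*}

For $x$ near the support of $\vartheta$, define $\rho:=(2m_1/\kappa_1)^{1/3}$ and:
\begin{equation*}
y(x,s):=-\frac{2m_1}{\rho}\,\frac{\psi_0'}{\psi_0}\Big(\frac{s+\theta}{\rho}\Big),\qquad\text{so that}\qquad y_s-\frac{y^2}{2m_1}=\en_1-\kappa_1(s+\theta).
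\end{equation*}
Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,k/2]$ and to $0$ on $[k,\infty)$, with $|\zeta'|\le C/k$. Set $z:=\zeta y$, and note that $|\zeta'y|\le Ck^{-1/2}$. We take $k$ so large that $\kappa_1k/2\ge\en_1$. For $s\le k$, minimizing in $b$ and using $\zeta^2\le\zeta$, we get:
\begin{align*}
\tfrac12m_1b^2+bz+z_s+\kappa_1s&\ge\zeta\Big(y_s-\frac{y^2}{2m_1}\Big)+\zeta'y+\kappa_1s\\
&=\zeta(\en_1-\kappa_1\theta)+(1-\zeta)\kappa_1s+\zeta'y\;\ge\;\en_1-\kappa_1\theta-Ck^{-1/2}.
\end{align*}
For $s\ge k$, the same bound holds with $\kappa_1s$ replaced by $\kappa_1k$. Multiplying by $\vartheta$, we see that $\chi(x,s):=-\vartheta(x)\int_s^\infty z(x,s')\,ds'$ satisfies \eqref{corr} for large $k$. The last claim follows because $b$ is arbitrary.
\end{proof}

\subsection{The lower bound}

Theorem \ref{thm:exp} follows from Proposition \ref{prop:up} and the next result.

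\begin{proposition}\label{prop:low}
We have $\liminf_{\eps\to0}\ell^{-1}\big(u^\eps(x_0)-u(x_0)\big)\ge v(x_0)$.
\end{proposition}

\begin{proof}
Speeds are bounded on $\cO$, so there is $t_0>0$ before which no $\gamma\in\cO(x_0)$ reaches $\partial D$. Let $A$ be the field of Lemma \ref{lem:traj}(iii), and set $\hat\kappa(x):=F(x,A(x))^+$. Then for every $\gamma\in\cO(x_0)$,
\begin{equation}\label{khat}
\hat\kappa(\gamma_t)=F(\gamma_t,\dot\gamma_t)=\kappa_t\qquad\text{for a.e. } t\in I .
\end{equation}
Fix $\eta,\tau\in(0,1)$, and let $\hat m:=(m-\eta)^+$. Take $k$ large, and let $\chi$ be given by Lemma \ref{lem:corr}. Constants may depend on $\eta,k,\tau$, except those denoted by $C_0$.

\step1 We define a test function. Let $g$ be smooth with $0\le g'\le1$, $g(s)=s$ for $s\le2k$, and $g$ equal to a constant $g_\infty$ on $[3k,\infty)$. On $\mathcal U:=\{\bd>-2k\ell\}$, set:
\begin{equation*}
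R(y):=y-\ell\,g(s_y)\,n(y),\qquad\text{where } s_y:=\bd(y)/\ell .
\end{equation*}
Near $\partial D$ we have $\bd(R(y))=\ell(s_y-g(s_y))\ge0$, so $R$ maps $\mathcal U$ into $\Db$ for small $\eps$. It collapses the layer $\{|\bd|<2k\ell\}$ onto the boundary. Its differential is:
\begin{equation}\label{DR}
DR(y)=\Pi_y-\ell\,g(s_y)D^2\bd(y),\qquad\Pi_y:={\rm Id}-g'(s_y)\,n(y)n(y)^\top,\qquad|\Pi_y|\le1 .
\end{equation}
Let $w$ be given by Lemma \ref{lem:lower} with $r_t:=\ell\rho_t$ and $\rho_t:=k\min\{1,(t+\tau)^{1/4}\}$. We keep the notation of that lemma:
\begin{equation*}
y=x+\ell\rho_th,\qquad a=\alpha+\ell\dot\rho_th-\frac{\sqrt\ell}{\rho_t}S .
\end{equation*}
Define $W(t,x):=w(t,x)+\eps\chi(x,s_x)$. With $\mathcal L^\alpha:=\partial_t+\alpha\cdot\nabla+\eps\Delta-\lambda$, put:
\begin{equation*}
\Psi_\eps(t,x,\alpha):=\frac{L(\alpha)+f(x)+\mathcal L^\alpha W}{\ell},\qquad\Psi^0_\eps(t,x,\alpha):=\frac{L(\alpha)+f(x)+\mathcal L^\alpha w}{\ell}.
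\end{equation*}
We have $|n|=1$ on the support of $\chi(x,s_x)$. Writing $b:=\alpha\cdot n(x)/\sqrt\ell$, a direct computation gives:
\begin{equation}\label{split}
\Psi_\eps=\Psi^0_\eps+b\,\chi_s(x,s_x)+\chi_{ss}(x,s_x)+O\big(\sqrt\ell\,(1+|\alpha|)\big).
\end{equation}
By \eqref{lowerineq} with $\theta=1$,
\begin{equation}\label{psi0}
\ell\,\Psi^0_\eps\ge L(\alpha)+f(x)-\av{L\big(DR(y)a\big)+f(R(y))}.
\end{equation}

Let $(X,\alpha)$ be as in \eqref{optimal}, started at $x_0$. For fixed $\eps$, the function $W$ and its derivatives in $\mathcal L^\alpha$ are bounded on $[0,\infty)\times\Db$. It\^o's formula thus gives:
\begin{equation}\label{ito}
u^\eps(x_0)=W(0,x_0)+\ell\,\E\int_0^\infty e^{-\lambda t}\,\Psi_\eps(t,X_t,\alpha_t)\,dt .
\end{equation}
Near $x_0$, $R$ is the identity and the corrector vanishes. As $u$ is Lipschitz,
\begin{equation}\label{start}
W(0,x_0)\ge u(x_0)-C_0\,k\,\tau^{1/4}\ell .
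\end{equation}

\step2 We show that, for small $\eps$,
\begin{equation}\label{dom}
\Psi_\eps(t,x,\alpha)\ge-C(1+|\alpha|^q).
\end{equation}
By \eqref{DR}, \eqref{matrix} and \eqref{jensen},
\begin{equation}\label{crude}
\av{L\big(DR(y)a\big)}\le L(\alpha)+C\ell\,(1+|\alpha|^q).
\end{equation}
So \eqref{psi0} gives $\Psi_\eps^0\ge-C(1+|\alpha|^q)$, which settles the case $\chi_s(x,s_x)=0$. In the remaining case we have $s_x\le k$ and $m(x)>\eta$, and we must absorb the term $b\chi_s$.

Suppose first that $q=2$ or $|\alpha|\ge\sigma(x)/2$. Then $|\alpha|^{q-2}\ge2^{2-q}\eta$. Since $s_y\le2k$, we have $g'(s_y)=1$ and $DR(y)=\Pi_x+O(\ell)$, where $\Pi_x$ is the orthogonal projection onto $n(x)^\perp$. So \eqref{crude} holds with $L(\Pi_x\alpha)$ in place of $L(\alpha)$. Moreover:
\begin{equation*}
L(\alpha)-L(\Pi_x\alpha)\ge\frac1q|\alpha|^{q-2}\big(\alpha\cdot n(x)\big)^2\ge c\,\ell\,b^2 .
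\end{equation*}
Hence $\Psi^0_\eps\ge cb^2-C(1+|\alpha|^q)$, and \eqref{dom} follows from \eqref{split}.

Suppose next that $q>2$ and $|\alpha|\le\sigma(x)/2$. Here $\sigma(x)\ge\eta^{1/(q-2)}$. We use \eqref{lowerineq} with $\theta=2$, together with \eqref{crude} and $f-\lambda u=\sigma^q/p$. Since $p\le q$, this gives:
\begin{equation*}
\ell\,\Psi^0_\eps\ge\frac{\sigma(x)^q}{2p}-(2^{q-1}-1)L(\alpha)-C\ell\ge\frac{\sigma(x)^q}{q\,2^q}-C\ell .
\end{equation*}
Thus $\Psi^0_\eps\ge c/\ell-C$, while $|b\chi_s|\le C/\sqrt\ell$. This completes the proof of \eqref{dom}.

\step3 Let $\gamma\in\cO(x_0)$. Let $t>0$ be such that $\rho$ is differentiable at $t$, and such that \eqref{khat} holds if $t\in I$. We claim that, along any sequence with $\eps\to0$, $x\to\gamma_t$ in $\Db$ and $\alpha\to\dot\gamma_t$,
\begin{equation}\label{pointwise}
\liminf\Psi_\eps(t,x,\alpha)\ge-\frac{C_0}{\rho_t^2}+
\begin{cases}
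g_\infty F(\gamma_t,\dot\gamma_t)&\text{if } \gamma_t\in D,\\[2pt]
\en\big(\hat m(\gamma_t),\kappa_t\big)-\eta&\text{if } \gamma_t\in\partial D .
\end{cases}
\end{equation}
For each $h$, we have $\Pi_ya\to\dot\gamma_t$. Indeed, $g'(s_y)=0$ eventually if $\gamma_t\in D$, and $n(y)\cdot a\to0$ if $\gamma_t\in\partial D$. By \eqref{DR},
\begin{equation*}
L\big(DR(y)a\big)=L(\Pi_ya)-\ell\,g(s_y)\,\nabla L(\Pi_ya)\cdot D^2\bd(y)a+O(\ell^2|a|^q).
\end{equation*}
Since $f$ is $C^1$ and $\av h=0$, we also have:
\begin{equation*}
\av{f(R(y))}=f(x)-\ell\av{g(s_y)}\,\nabla f(\gamma_t)\cdot n(\gamma_t)+o(\ell).
\end{equation*}
Inserting this in \eqref{psi0} and using dominated convergence in $h$, we obtain:
\begin{equation}\label{expand}
\Psi^0_\eps\ge\frac{L(\alpha)-\av{L(\Pi_ya)}}{\ell}+\av{g(s_y)}\,F(\gamma_t,\dot\gamma_t)+o(1).
\end{equation}
Now $|\Pi_ya|\le|a|$, and speeds are bounded on $\cO$. So \eqref{jensen} gives:
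\begin{equation}\label{outer}
\av{L(\Pi_ya)}\le L(\alpha)+C_0\,\ell\rho_t^{-2}+o(\ell).
\end{equation}
If $\gamma_t\in D$, then eventually $g(s_y)=g_\infty$ and the corrector vanishes near $x$. This proves the first case of \eqref{pointwise}.

Let now $\gamma_t\in\partial D$. We have $s_y=s_x+\rho_t\,n(x)\cdot h+O(\ell)$. The function $g$ is nondecreasing, and it is the identity up to $2k$. Therefore $\av{g(s_y)}\ge\min\{s_x,k\}+o(1)$. By \eqref{khat}, $F(\gamma_t,\dot\gamma_t)$ is nonnegative and equals $\hat\kappa(x)+o(1)$, so:
\begin{equation}\label{force}
\av{g(s_y)}\,F(\gamma_t,\dot\gamma_t)\ge\hat\kappa(x)\min\{s_x,k\}+o(1).
\end{equation}
For the terms of the sequence with $s_x>k$, the corrector vanishes near $x$. Then \eqref{pointwise} follows from \eqref{expand}, \eqref{outer}, \eqref{force}, and \eqref{corr} with $b=0$.

For the terms with $s_x\le k$, we have $|\Pi_ya|^2=|a|^2-(n(y)\cdot a)^2$, and the same identity at $x$. As $|n(y)-n(x)|\le C\ell$,
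\begin{equation*}
|L(\Pi_ya)-L(\Pi_xa)|\le C\ell\,|a|^{q-1}\big(|n(x)\cdot a|+\ell|a|\big).
\end{equation*}
The average of the right-hand side is $o(\ell)$, because $n(x)\cdot a\to0$. By \eqref{jensen}, we may thus replace $L(\alpha)$ by $L(\Pi_x\alpha)$ in \eqref{outer}. The convexity of $s\mapsto s^{q/2}$ gives:
\begin{equation*}
\frac{L(\alpha)-L(\Pi_x\alpha)}{\ell}\ge\frac12|\Pi_x\alpha|^{q-2}b^2\ge\frac12\hat m(x)\,b^2 .
\end{equation*}
The last inequality holds eventually, since $|\Pi_x\alpha|^{q-2}\to|\dot\gamma_t|^{q-2}=m(\gamma_t)$. Together with \eqref{split}, \eqref{expand} and \eqref{force}, this yields:
\begin{equation*}
\Psi_\eps\ge\tfrac12\hat m(x)b^2+b\chi_s+\chi_{ss}+\hat\kappa(x)\min\{s_x,k\}-C_0\rho_t^{-2}+o(1).
\end{equation*}
Now \eqref{pointwise} follows from \eqref{corr}.

\step4 We pass to the limit in \eqref{ito}. Take $\eps_j\to0$ realizing the lower limit in the statement, and place the corresponding processes $(X^j,\alpha^j,B^j)$ on one probability space. Along a subsequence, $\sqrt{\eps_j}B^j\to0$ locally uniformly, a.s. Set:
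\begin{equation*}
J^j:=\int_0^\infty e^{-\lambda t}\big(L(\alpha^j)+f(X^j)\big)dt,\qquad Z^j:=\int_0^\infty e^{-\lambda t}\,\Psi_{\eps_j}(t,X^j,\alpha^j)\,dt .
\end{equation*}
Fix an outcome, and a subsequence along which $J^j$ has a finite limit. Along a further subsequence, $\alpha^j$ converges weakly in $L^q(e^{-\lambda t}dt)$. Then $X^j$ converges locally uniformly to a path $\gamma$ in $\Db$ starting from $x_0$, the weak limit is $\dot\gamma$, and $J(\gamma)\le\lim J^j$. Hence $\liminf J^j\ge u(x_0)$ a.s.

The variables $J^j$ are bounded below by a constant, and $\E J^j=u^{\eps_j}(x_0)\to u(x_0)$ by Theorem \ref{thm:rate}. It follows that $J^j\to u(x_0)$ in $L^1$. After a further extraction, this convergence also holds a.s.

Fix an outcome again. Every subsequence has a further subsequence as above, and now $\gamma\in\cO(x_0)$ and $J^j\to J(\gamma)$. So the norms of $\alpha^j$ converge to the norm of $\dot\gamma$, and $\alpha^j\to\dot\gamma$ strongly in $L^q(e^{-\lambda t}dt)$. We may also assume convergence for a.e. $t$. By \eqref{dom}, Fatou's lemma applies to $\Psi_{\eps_j}+C(1+|\alpha^j|^q)$, and we can integrate \eqref{pointwise}. The term containing $g_\infty$ disappears by \eqref{free}. Moreover,
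\begin{equation*}
\en(\hat m,\kappa)\ge\en(m,\kappa)-C_0\eta^{1/3}\qquad\text{and}\qquad\int_0^\infty e^{-\lambda t}\rho_t^{-2}dt\le C_0k^{-2}.
\end{equation*}
Along this subsequence, the lower limit of $Z^j$ is therefore at least $\cA(\gamma)-C_0(\eta^{1/3}+k^{-2})$. As the initial subsequence was arbitrary, we have shown that:
\begin{equation*}
\liminf_{j\to\infty}Z^j\ge v(x_0)-C_0\big(\eta^{1/3}+k^{-2}\big)\qquad\text{a.s.}
\end{equation*}
By \eqref{dom}, $Z^j\ge-C(1+|J^j|)$, and $J^j$ converges in $L^1$. So Fatou's lemma gives the same bound for $\liminf\E Z^j$. With \eqref{ito} and \eqref{start}, we arrive at:
\begin{equation*}
\liminf_{\eps\to0}\frac{u^\eps(x_0)-u(x_0)}{\ell}\ge v(x_0)-C_0\big(\eta^{1/3}+k^{-2}+k\tau^{1/4}\big).
\end{equation*}
We let $\tau\to0$, then $k\to\infty$, and finally $\eta\to0$.
\end{proof}

\section{The case of the unit ball}\label{sec:ball}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
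(i) We design $f$ so that the optimal trajectories slide along the sphere. Let $w_0(x):=x_1(3-|x|^2)/2$. On $\partial D$, its gradient $e_1-x_1x$ is tangent to the sphere. In $\Db$, the gradient vanishes only at $\pm e_1$, where $w_0=\pm1$. Let $\phi'(s):=\exp(-1/(1-4s^2))$ for $|s|<1/2$, and $\phi'(s):=0$ otherwise. With $w:=\phi(w_0)$ and $K>0$, the function
\begin{equation*}
f:=\lambda w+H(\nabla w)+K(1-|x|^2)
\end{equation*}
is smooth on $\Db$. For every path of finite cost, an integration by parts gives:
\begin{equation*}
J(\gamma)=w(\gamma_0)+\int_0^\infty e^{-\lambda t}\Big(L(\dot\gamma)+H(\nabla w(\gamma))+\dot\gamma\cdot\nabla w(\gamma)+K(1-|\gamma|^2)\Big)dt .
\end{equation*}
The integrand is nonnegative. It vanishes exactly when $\gamma\in\partial D$ and $\dot\gamma=-\nabla H(\nabla w(\gamma))$. This field is continuous and tangent to the sphere, so it has an integral curve on $\partial D$ starting from $e_2$. Therefore $\cO(e_2)$ consists of these integral curves.

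These curves do not depend on $K$, and their initial speed is nonzero. Along them, $\kappa$ is the sum of $2K$ and of a function bounded independently of $K$. For large $K$ we thus have $\kappa\ge1$, and $v(e_2)>0$. By Lemma \ref{lem:traj}(ii), $v>0$ in a neighborhood of $e_2$ in $\Db$.

(ii) Here $u=0$ on $\partial D$, and $\ell^2/\eps=\ell^{1/p}$. Consider:
\begin{equation*}
w:=\frac{\ell}{8\lambda}+\frac{\ell^3}{2\eps}\,e^{-f/\ell}.
\end{equation*}
Then $H(\nabla w)\le\frac\ell2e^{-f/\ell}$ and $\eps\Delta w\ge2\ell|x|^2e^{-f/\ell}$. Hence, uniformly on $\Db$,
\begin{equation*}
\frac{\lambda w+H(\nabla w)-\eps\Delta w}{\ell}\le\frac18+o(1)+\Big(\frac12-2|x|^2\Big)e^{-f/\ell}.
\end{equation*}
Let $\eps$ be small. Where $f\le\ell$, we have $|x|^2\ge3/4$, and the right-hand side is at most $\frac18+o(1)-e^{-1}<0$. Where $f\ge\ell$, it is at most $1\le f/\ell$. So $w$ is a subsolution, and $u^\eps\ge w\ge\ell/(8\lambda)$ in $D$. We conclude by letting $x$ tend to $\partial D$.
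\end{proof}

\end{document}
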